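\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Alexandrov--Fenchel Inequalities\\ for Affine Quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lutwak conjectured in 1988 that the normalized affine quermassintegrals $\phi_1,\ldots,\phi_n$ of a convex body in $\R^n$ satisfy $\phi_k\geq\phi_m$ for $k<m$. The case $m=n$ is the isoperimetric inequality of E.~Milman and Yehudayoff, whereas a perturbation of the ball violates the conjecture when $(k+2)(m+2)<n+2$. We show that this obstruction has the right order. For every fixed $k$ and all large $n$, the conjectured inequality holds for all $m\geq(\frac{9}{4k+14}+o(1))n$, with equality only for ellipsoids. It even holds with $\phi_m$ replaced by a larger quantity, the minimum of the $m$-th classical quermassintegral over volume-preserving linear images.

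\smallskip
The proof places the body in a \emph{balanced position}, in which a proximal map of the body agrees with the identity in Hermite degrees zero and one. For $k=1$, the same position gives a reverse Brunn--Minkowski inequality which is sharp for ellipsoids and implies the Blaschke--Santal\'o inequality for symmetric bodies.
\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\R^n$, that is, a compact convex set with interior points. Write $B_2^n$ for the Euclidean unit ball and $|\cdot|$ for volume. For a subspace $F$ in the Grassmannian $G_{n,k}$, let $P_F$ be the orthogonal projection onto $F$ and set
\[
v(F)=v_K(F):=|P_FK|/|B_2^k| .
\]
By Kubota's formula, the average of $v$ with respect to the Haar probability measure $\sigma_{n,k}$ is proportional to the quermassintegral of $K$ which is homogeneous of degree $k$. We normalize it to be a radius:
\[
w_k(K):=\Big(\int_{G_{n,k}}v\,d\sigma_{n,k}\Big)^{1/k} .
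\]
Thus $w_1$, $w_{n-1}$ and $w_n$ are the radii of the balls having the same mean width, surface area and volume as $K$, respectively. These radii are ordered \cite[Chapter 7]{Schneider}:

\begin{thm}[Alexandrov--Fenchel]\label{thm:AF}
Every convex body satisfies $w_1\geq w_2\geq\ldots\geq w_n$, and $w_1=w_2$ only for Euclidean balls.
\end{thm}

\subsection{Affine quermassintegrals}

Lutwak's affine quermassintegrals \cite{Lutwak84}, normalized in the same way, are
\[
\phi_k(K):=\Big(\int_{G_{n,k}}v^{-n}\,d\sigma_{n,k}\Big)^{-\frac1{kn}} .
\]
Grinberg \cite{Grinberg} proved that they are invariant under volume-preserving affine maps. Clearly $\phi_k\leq w_k$ and $\phi_n=w_n$. In \cite{Lutwak88} (see also \cite[Problem 9.5]{Gardner}), Lutwak proposed the affine counterpart of Theorem \ref{thm:AF}:

\begin{conj}[Lutwak]\label{conj}
For every convex body $K\subset\R^n$ and $1\leq k<m\leq n$,
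\begin{equation}\label{eq:conj}
\phi_k(K)\geq\phi_m(K).
\end{equation}
\end{conj}

The case $m=n$ already contains the Blaschke--Santal\'o inequality for symmetric bodies ($k=1$) and Petty's projection inequality ($k=n-1$). It was obtained up to a universal factor by Paouris and Pivovarov \cite{PP}, and settled by E.~Milman and Yehudayoff \cite{MY}. The latter also proved (\ref{eq:conj}) with the moment $-n$ replaced by any $p\in[-m,0]$. For $m<n$ this range excludes the affine-invariant moment, which they left as an open problem.

Some restriction on the indices is necessary:

\begin{prop}\label{prop:false}
If $k<m$ and $(k+2)(m+2)<n+2$, then (\ref{eq:conj}) fails for some perturbations of $B_2^n$.
\end{prop}

We attribute this example, as well as a proof of Conjecture \ref{conj} in $\R^3$, to a preprint of Chen, Li, Xi and Xu \cite{CLXX}, which we cite from memory. The short computation is included in Subsection \ref{subsec:false}, and we claim no credit for it. We are not aware of an earlier proof of any case $m<n$ in dimension $n\geq4$.

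Our main result is that for every $k$, Lutwak's conjecture becomes true within a factor $9/4$ of this obstruction. Set
\[
\alpha_k:=\frac{9}{4k+14} .
\]

\begin{thm}\label{thm:main}
For every $k\geq1$ and $\eps>0$ there is $n_0$ with the following property. If $n\geq n_0$ and $(\alpha_k+\eps)n\leq m\leq n$, then every convex body $K\subset\R^n$ satisfies $\phi_k(K)\geq\phi_m(K)$, with equality if and only if $K$ is an ellipsoid.
\end{thm}

Let $m_k(n)$ be the least index from which on (\ref{eq:conj}) holds for all convex bodies in $\R^n$. Then
\[
\frac1{k+2}\leq\liminf_{n\to\infty}\frac{m_k(n)}n\leq\limsup_{n\to\infty}\frac{m_k(n)}n\leq\frac9{4k+14} .
\]
We stress that $k$ is fixed here. We do not treat the case in which $k$ is comparable to $n$.

\subsection{Two extensions}

Since $\phi_m(K)=\phi_m(TK)\leq w_m(TK)$ for $T\in SL(n)$, Theorem \ref{thm:main} follows from a stronger statement, in which an affine quermassintegral dominates a \emph{classical} one.

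\begin{thm}\label{thm:position}
Let $k,\eps,n$ be as in Theorem \ref{thm:main}, and let $K\subset\R^n$ be a convex body which is not an ellipsoid. Then there is $T\in SL(n)$ such that
\[
\phi_k(K)>w_m(TK)\qquad\text{for all }(\alpha_k+\eps)n\leq m\leq n .
\]
\end{thm}

For example, in high dimension the volume in the Milman--Yehudayoff inequality may be replaced by the minimal surface area. Our proof does not use their inequality.

For $k=1$ the method also gives an inequality valid in every dimension.

\begin{thm}\label{thm:reverse}
Every origin-symmetric convex body in $\R^n$ has a linear image $K$ with
\[
|K^\circ|=|B_2^n|\qquad\text{and}\qquad\Big|\frac{K+B_2^n}2\Big|\leq|B_2^n| .
\]
\end{thm}

By the Brunn--Minkowski inequality, the second relation forces $|K|\leq|B_2^n|$, which is the Blaschke--Santal\'o inequality. Together with the Bourgain--Milman bound $|K|\geq c^n|B_2^n|$ \cite{BM}, it yields $|K+B_2^n|^{1/n}\leq C|K|^{1/n}$, which is V.~Milman's reverse Brunn--Minkowski inequality \cite{VMilman}. For a different recent sharpening of the Blaschke--Santal\'o inequality see \cite{BPS}, and for recent estimates up to constants on the minimal mean width see \cite{PaourisPathak}.

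\subsection{The challenge}

The proof in \cite{MY} uses Steiner symmetrization, which decreases $\phi_k$ and preserves $\phi_n$. For $m<n$ it decreases both sides of (\ref{eq:conj}). Moreover, by Proposition \ref{prop:false}, any proof must use the sizes of the indices. At the same time ellipsoids give equality, so every error must be small relative to the distance of $K$ from an ellipsoid, and that distance may be exponentially small in $n$.

We measure this distance by the Gaussian energy $\En=\E|\xi(G)|^2$ of a Lipschitz vector field $\xi$ attached to $K$, which vanishes only for the ball. In the balanced position, $\xi$ has no Hermite components of degree $0$ or $1$. A Gaussian coupling then gives an upper bound for $w_m$ in terms of $\xi$. It also gives a lower bound for a convex model of $\phi_k$, in which the volume of a projection is replaced by the mean square of its support function. The factor $1/k$ in $\alpha_k$ comes from the fourth moment of the scalar product on $\S^{k-1}$. Passing from the model to $\phi_k$ means reversing Urysohn's inequality for the relevant projections with an error $o(\En)$, and this takes up most of the work.

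The stochastic treatment of Blaschke--Santal\'o inequalities is due to Courtade--Fathi--Mikulincer \cite{CFM} and Lehec \cite{Lehec25}, and F\"ollmer's process was used for stability estimates in \cite{ELS,Mikulincer}. The idea of applying Moreau's decomposition to a Gaussian vector, normalizing by a fixed point argument and separating the low Hermite degrees is borrowed from the proof of Mahler's conjecture in \cite{OpenAI}, where it is applied to cones.

\subsection*{Organization}

Section \ref{sec:notation} collects standard tools. In Section \ref{sec:main} we construct the balanced position and prove Theorem \ref{thm:reverse} and the case $k=1$ of Theorem \ref{thm:position}. There we also reduce the case $k\geq2$ to a lower bound on $\phi_k$. That bound is proved in Section \ref{sec:far} when $\En\geq\log^2n$, and in Section \ref{sec:near} when $\En\leq\log^2n$. Section \ref{sec:conclude} contains the proof of Proposition \ref{prop:false} and some open problems.

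\section{Notation and preliminaries}\label{sec:notation}

The integer $k$ is fixed. The letters $C,c$ denote positive constants depending only on $k$, and $o(1)$ tends to zero as $n\to\infty$, uniformly in $K$. We write $h_K$, $\norm{\cdot}_K$ and $K^\circ$ for the support function, gauge and polar of $K$. For a matrix $Y$, we denote by $Y^*$ its transpose, by $|Y|$ its Hilbert--Schmidt norm and by $\norm{Y}$ its operator norm. Steiner's formula reads
\begin{equation}\label{eq:Steiner}
\frac{|\alpha K+(1-\alpha)B_2^n|}{|B_2^n|}=\sum_{l=0}^n\binom nl\alpha^l(1-\alpha)^{n-l}w_l(K)^l\qquad(w_0:=1).
\end{equation}

If $Y\in\R^{k\times n}$ has row space $F\in G_{n,k}$, then $|YK|=|B_2^k|\,v(F)\sqrt{\det YY^*}$. Let $U_F$ be a matrix whose rows form an orthonormal basis of $F$. The Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW} states that
\begin{equation}\label{eq:BP}
\int_{\R^{k\times n}}g(Y)\,dY=c_{n,k}\int_{G_{n,k}}\int_{\R^{k\times k}}g(AU_F)|\det A|^{n-k}\,dA\,d\sigma_{n,k}(F),
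\end{equation}
where $c_{n,k}=\prod_{i=1}^k|\S^{n-i}|/|\S^{k-i}|$. By Stirling's formula, $c_{n,k}$, $|B_2^n|^k$ and $|\sqrt kB_2^{kn}|$ agree up to factors of $n^C$.

We use John's theorem \cite{Ball} in the following form, obtained by applying it to $L\cap(-L)$. If $B_2^k$ is the origin-centered ellipsoid of largest volume in $L\subset\R^k$, then there are unit vectors $u_i\in\partial L$ and weights $c_i\geq0$, $1\leq i\leq k(k+1)/2$, with
\begin{equation}\label{eq:John}
\sum_ic_i\,u_i\otimes u_i=\Id,\qquad\sum_ic_i=k .
\end{equation}
Since $B_2^k\subset L$, we have $h_L(u_i)=1$. For unit vectors satisfying (\ref{eq:John}) and Borel sets $D_i\subset\R^n$, the geometric Brascamp--Lieb inequality \cite{Barthe} gives
\begin{equation}\label{eq:BL}
|\{Y\in\R^{k\times n}\;;\;Y^*u_i\in D_i\ \forall i\}|\leq\prod_i|D_i|^{c_i} .
\end{equation}

\subsection{Gaussian tools}

Let $G$ be a standard Gaussian vector in $\R^N$, with law $\gamma$. For a convex body $L\subset\R^N$ with the origin in its interior,
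\begin{equation}\label{eq:volume}
|L|/|B_2^N|=\E\exp\big(\tfrac12|G|^2-\tfrac12\norm{G}_L^2\big).
\end{equation}
A vector field $\Xi\in L^2(\gamma)$ has an orthogonal Hermite expansion $\Xi=\sum_{d\geq0}\Xi_d$, where $\Xi_d$ has the parity of $d$. We write $\norm{\Xi_d}_2$ for the norm in $L^2(\gamma)$. If $G,G'$ are jointly Gaussian standard vectors with cross-covariance $s\,\Id$, then $\E\scalar{\Xi_d(G),\Xi_d(G')}=s^d\norm{\Xi_d}_2^2$. When $\Xi_0=\Xi_1=0$ we put
\[
\norm{\Xi}_*^2:=\sum_{d\geq2}\frac{\norm{\Xi_d}_2^2}{d-1} .
\]

Let $\rho=e^{-\Psi}/\E e^{-\Psi(G)}$ have finite entropy $D=\int\rho\log\rho\,d\gamma$, and let $\rho_s(x):=\E\rho(x+\sqrt{1-s}\,G)$. F\"ollmer's construction \cite{Follmer,Lehec13,ELS} provides a Brownian motion $(G_s)_{0\leq s\leq1}$ and an adapted process
\[
Y_s=G_s+\int_0^sV_r\,dr,\qquad V_s=\nabla\log\rho_s(Y_s),
\]
with the following properties. The law of $Y_s$ has density $\rho_s$ with respect to that of $G_s$. The drift $(V_s)_{s<1}$ is a martingale, with $dV_s=\nabla^2\log\rho_s(Y_s)\,dG_s$. Finally, $2D=\int_0^1I(s)\,ds$, where $I(s):=\E|V_s|^2$.

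We call $(G,Y):=(G_1,Y_1)$ the \emph{F\"ollmer coupling} of $\Psi$. Since $Y-G=V_0+\int_0^1(1-s)\,dV_s$, we have
\begin{equation}\label{eq:Sigma}
\E|Y-G|^2=I(0)+\int_0^1(1-s)^2dI(s),\qquad\Sigma:=2D-\E|Y-G|^2=\int_0^1s(1-s)\,dI(s).
\end{equation}
By the definition of $D$,
\begin{equation}\label{eq:Gibbs}
-\log\E e^{-\Psi(G)}=\E\Psi(Y)+\tfrac12\E|Y-G|^2+\tfrac12\Sigma .
\end{equation}

\section{Proof of the main inequalities}\label{sec:main}

\subsection{Ingredients}

\subsubsection{A Gaussian volume bound}

\begin{lemma}\label{lem:coupling}
If $\Xi_0=\Xi_1=0$, then every F\"ollmer coupling satisfies
\[
|\E\scalar{\Xi(G),Y-G}|\leq\norm{\Xi}_*\sqrt\Sigma .
\]
\end{lemma}
\begin{proof}
Let $M_s$ be the conditional expectation of $\Xi(G)$ at time $s$. Then $M_0=0$ and $\E|M_s|^2=\sum_ds^d\norm{\Xi_d}_2^2$. The expectation in question equals $\E\int_0^1(1-s)\,d[M,V]_s$. By the Kunita--Watanabe inequality and (\ref{eq:Sigma}), its square is at most
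\[
\Sigma\int_0^1\frac{1-s}s\,d\,\E|M_s|^2=\Sigma\sum_{d\geq2}\frac{\norm{\Xi_d}_2^2}{d-1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:volume}
Let $L\subset\R^N$ be a convex body with the origin in its interior, let $\Lambda\in L^1(\gamma)$, and let $\Xi_0=\Xi_1=0$. If
\[
\tfrac12\norm{y}_L^2-\tfrac12|y|^2\geq\Lambda(z)+\scalar{\Xi(z),y-z}-\tfrac12|y-z|^2\qquad\forall y,z\in\R^N,
\]
then $\log(|L|/|B_2^N|)\leq-\E\Lambda(G)+\frac12\norm{\Xi}_*^2$.
\end{corollary}
\begin{proof}
Let $\Psi(y)$ be the left-hand side of the hypothesis, and substitute its F\"ollmer coupling $(G,Y)$ for $(z,y)$. By (\ref{eq:volume}), (\ref{eq:Gibbs}) and Lemma \ref{lem:coupling},
\[
-\log(|L|/|B_2^N|)\geq\E\Lambda(G)-\norm{\Xi}_*\sqrt\Sigma+\tfrac12\Sigma\geq\E\Lambda(G)-\tfrac12\norm{\Xi}_*^2.\qedhere
\]
\end{proof}

\subsubsection{The balanced position}

From now on
\[
a:=\frac{2k+4}{2k+7},\qquad b:=\frac3{2k+7},\qquad\text{so that}\quad a+b=1,\quad\alpha_k=\tfrac32b .
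\]
Let $K$ contain the origin, and consider the Legendre pair $\varphi=\frac12h_K^2$, $\psi=\frac12\norm{\cdot}_K^2$. By Moreau's theorem \cite{Moreau}, every $z\in\R^n$ decomposes uniquely as
\[
z=bX(z)+a\Theta(z),\qquad X(z)\in\partial\varphi(\Theta(z)).
\]
Here $\Theta(z)$ minimizes $b\varphi(y)+\frac a2|y|^2-\scalar{y,z}$, and $X(z)$ minimizes $a\psi(x)+\frac b2|x|^2-\scalar{x,z}$. Both maps are gradients of convex functions, $C$-Lipschitz and positively $1$-homogeneous. Define
\[
\xi:=X-\Theta,\qquad f(z):=\tfrac12\scalar{\xi(z),z},\qquad t:=h_K(\Theta).
\]
Then $X=z+a\xi$, $\Theta=z-b\xi$ and $X\in tK$. By homogeneity, $\xi=\nabla f$ and $2\psi(X)=2\varphi(\Theta)=t^2=\scalar{X,\Theta}$. In particular $t\leq C|z|$, and
\begin{equation}\label{eq:values}
\tfrac12|X|^2-\tfrac12t^2=f+\tfrac a2|\xi|^2,\qquad\tfrac12|\Theta|^2-\tfrac12t^2=-f+\tfrac b2|\xi|^2 .
\end{equation}
The inequality $\varphi(y)\geq\scalar{X(z),y}-\psi(X(z))$ therefore takes the form
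\begin{equation}\label{eq:minorant}
\varphi(y)-\tfrac12|y|^2\geq f(z)+\tfrac{ab}2|\xi(z)|^2+a\scalar{\xi(z),y-z}-\tfrac12|y-z|^2\qquad\forall y,z .
\end{equation}

\begin{defn}
$K$ is \emph{balanced} if $\E\,\xi(G)=0$ and $\E\,\xi(G)\otimes G=0$, that is, if $\xi_0=\xi_1=0$. Its \emph{energy} is $\En:=\E|\xi(G)|^2=\En_{\rm odd}+\En_{\rm even}$, split according to the odd and even parts of $\xi$. We set $\Delta:=\frac{ab}2\En_{\rm even}$.
\end{defn}

If $K$ is balanced then $\E f(G)=0$, and the Gaussian Poincar\'e inequality, applied to $f$ and to $|\xi|^2$, gives
\begin{equation}\label{eq:moments}
\E f(G)^2\leq\En,\qquad\E|\xi(G)|^4\leq\En^2+C\En .
\end{equation}
If $\En=0$ then $X=\Theta=z$, so $K=B_2^n$.

\begin{prop}\label{prop:balanced}
Every convex body has a balanced affine image, and every origin-symmetric one has a balanced linear image. A balanced body satisfies
\begin{equation}\label{eq:round}
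\tfrac cnB_2^n\subset K\subset CnB_2^n .
\end{equation}
\end{prop}
\begin{proof}
We use the following consequence of the Cauchy--Schwarz inequality. For a real function $g$ and a unit vector $e$,
\begin{equation}\label{eq:CS}
|g(z)|\leq C|z|\ \ \forall z,\quad\E\,g(G)\scalar{G,e}\geq1\qquad\Longrightarrow\qquad\E|g(G)|\geq c/\sqrt n .
\end{equation}
Take an affine image $K_0$ with $B_2^n\subset K_0\subset nB_2^n$. For a symmetric matrix $S$ with $|S|\leq r$ and a point $o\in K_0$, consider $K=\exp(S)(K_0-o)$. Its support function depends continuously on $(S,o)$, and hence so do $\Theta$, $X$ and $t$. We evaluate these maps at $G$. We have $\E t>0$, since otherwise $X\equiv0$ and $h_K\equiv0$. By convexity, $\E X/\E t\in K$. If $\Pi$ is the nearest point projection onto $\{|S|\leq r\}$, then
\[
(S,o)\mapsto\big(\Pi(S-\E\,\xi\otimes G),\ o+\exp(-S)\E X/\E t\big)
\]
is a continuous self-map of a compact convex set. Here $\E\,\xi\otimes G=\E\nabla^2f$ is symmetric. At a fixed point, $\E X=\E\xi=\E\Theta=0$ and $\E\,\xi\otimes G=-\lambda S$, where $\lambda\geq0$, and $\lambda=0$ unless $|S|=r$.

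Suppose that $|S|=r$, and let $e$ be a unit eigenvector of $S$ whose eigenvalue satisfies $|s|\geq r/\sqrt n$. If $s>0$, then $\E\scalar{\Theta,e}\scalar{G,e}\geq1$. As $K$ contains a segment $p+\exp(s)[-e,e]$, we have $t\geq\scalar{p,\Theta}+\exp(s)|\scalar{\Theta,e}|$, and so $\E|\scalar{\Theta,e}|\leq C\sqrt n\exp(-s)$. If $s<0$, then $\E\scalar{X,e}\scalar{G,e}\geq1$, while $|\scalar{X,e}|\leq2nt\exp(s)$. For large $r$, both cases contradict (\ref{eq:CS}). Hence $K$ is balanced. If $K_0=-K_0$, we keep $o=0$ throughout; then $\xi$ is odd and has mean zero.

Finally, let $K$ be balanced. By (\ref{eq:CS}), the centered variables $\scalar{X,e}$ and $\scalar{\Theta,e}$ have positive parts of mean at least $c/\sqrt n$, for every unit vector $e$. Now (\ref{eq:round}) follows from $\scalar{X,e}\leq t\,h_K(e)$ and from $\scalar{x,\Theta}\leq t$ for $x\in K$.
\end{proof}

In the rest of this section and in the next two, $K$ is balanced unless stated otherwise.

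\subsubsection{A crude bound proportional to the energy}

\begin{lemma}\label{lem:crude}
Both $\E\psi(G)-\frac n2$ and $\E\varphi(G)-\frac n2$ are at most $Cn^3\En$. Consequently,
\[
n\log\frac{w_1(K)}{w_n(K)}\leq Cn^3\En .
\]
\end{lemma}
\begin{proof}
For $0<s\leq a$, let $X^s,\Theta^s,\xi^s,f^s$ be defined with $(s,1-s)$ in place of $(a,b)$, and let $\En(s)=\E|\xi^s(G)|^2$. By (\ref{eq:values}),
\[
f^s(z)=\max_x\Big[\tfrac12|x|^2-\psi(x)-\tfrac1{2s}|x-z|^2\Big],
\]
and the maximum is attained at $X^s(z)=z+s\xi^s(z)$. Hence $\partial_sf^s=\frac12|\xi^s|^2$, and $f^s\to\frac12|\cdot|^2-\psi$ as $s\to0$. Since $\E f^a(G)=0$,
\[
\E\psi(G)-\tfrac n2=\tfrac12\int_0^a\En(s)\,ds .
\]
As $f^s(z)$ is convex in $1/s$, the quantity $s|\xi^s(z)|$ is non-decreasing in $s$. Thus $\En(s)\leq\En/s^2$.

Now let $s<s_0:=c/n^3$, with $c$ small. The map $T(z)=z+(s_0-s)\xi^{s_0}(z)$ is a Lipschitz bijection with $\xi^s\circ T=\xi^{s_0}$. Monotonicity of $X^{s_0}$ and $\Theta^{s_0}$ gives $0\leq DT\leq(1-s_0)^{-1}\Id$, so $\det DT\leq C$. By (\ref{eq:round}), $|\Theta^{s_0}|\leq Cn^2|X^{s_0}|\leq Cn^2|z|$, so $|T(z)|\geq(1-\frac1{2n})|z|$. Changing variables and using homogeneity, we get $\En(s)\leq C\En(s_0)$. Integration in $s$ proves the bound for $\psi$.

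Passing to $K^\circ$ exchanges $\varphi$ with $\psi$ and $a$ with $b$, and changes the sign of $\xi$. So the same argument applies to $\varphi$. Finally, Jensen's inequality gives $n\log w_1\leq\E\varphi(G)-\frac n2$ and, by (\ref{eq:volume}), $-n\log w_n\leq\E\psi(G)-\frac n2$.
\end{proof}

\subsection{Upper bound for the classical quermassintegrals}

\begin{prop}\label{prop:classical}
For $\alpha\in[\alpha_k,1]$,
\begin{equation}\label{eq:sum}
\log\frac{|\alpha K+(1-\alpha)B_2^n|}{|B_2^n|}\leq\alpha\Delta-\frac b2(\alpha-\alpha_k)\En .
\end{equation}
If $n\geq n_0(k,\eps)$ and $(\alpha_k+\eps)n\leq m\leq n$, then
\begin{equation}\label{eq:classical}
n\log w_m(K)\leq\Delta-\frac{b\eps}5\En .
\end{equation}
\end{prop}
\begin{proof}
Let $L=\alpha K+(1-\alpha)B_2^n$, so that $h_L(\Theta)^2\leq\alpha t^2+(1-\alpha)|\Theta|^2$. We have $\frac12\norm{y}_L^2\geq\scalar{\Theta,y}-\frac12h_L(\Theta)^2$ with $\Theta=\Theta(z)$. By (\ref{eq:values}), it follows that
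\[
\tfrac12\norm{y}_L^2-\tfrac12|y|^2\geq-\alpha f(z)+\tfrac{b(\alpha-b)}2|\xi(z)|^2-b\scalar{\xi(z),y-z}-\tfrac12|y-z|^2 .
\]
Since $\norm{\xi}_*^2\leq\frac12\En_{\rm odd}+\En_{\rm even}$, Corollary \ref{cor:volume} bounds the left-hand side of (\ref{eq:sum}) by
\[
-\tfrac b2\big(\alpha-\tfrac32b\big)\En+\tfrac{b^2}4\En_{\rm even}.
\]
As $b\leq2\alpha a$, this proves (\ref{eq:sum}).

Now take $\alpha=\alpha_k+\eps/2$, and let $l$ be a binomial variable with parameters $n,\alpha$. By (\ref{eq:Steiner}), Jensen's inequality and Theorem \ref{thm:AF}, the left-hand side of (\ref{eq:sum}) is at least
\[
\E[l\log w_l]\geq\alpha n\log w_m-\P(l>m)\,n\log(w_1/w_n).
\]
By Hoeffding's inequality and Lemma \ref{lem:crude}, the subtracted term is at most $Cn^3e^{-\eps^2n/2}\En$. This gives (\ref{eq:classical}).
\end{proof}

\subsection{A convex model for the affine quermassintegral}

A measure $\nu$ on $\S^{k-1}$ is \emph{isotropic} if $\int\omega\otimes\omega\,d\nu=\Id$. Let $\nu_0$ be the uniform one, which has mass $k$. For isotropic $\nu$, define a convex body and a vector field in $\R^{k\times n}$ by
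\[
L_\nu:=\Big\{Y\;;\;\int h_K(Y^*\omega)^2\,d\nu(\omega)\leq k\Big\},\qquad\Xi^\nu(Z):=\int\omega\otimes\xi(Z^*\omega)\,d\nu(\omega).
\]

\begin{prop}\label{prop:model}
For every isotropic $\nu$,
\[
\log\frac{|L_\nu|}{|\sqrt kB_2^{kn}|}\leq A(\nu):=-\frac{kab}2\En+\frac{a^2}2\norm{\Xi^\nu}_*^2 .
\]
Moreover, $A(\nu)\leq\frac k2\En$ and $A(\nu_0)\leq-k\Delta$. For each $\eta>0$ there is a weak neighborhood of $\nu_0$, independent of $n$ and $K$, in which $A(\nu)\leq-k\Delta+\eta\En$.
\end{prop}
\begin{proof}
The Hermite component of $\Xi^\nu$ of degree $d$ is obtained by replacing $\xi$ by $\xi_d$. Its squared norm is $k\,\kappa_d(\nu)\norm{\xi_d}_2^2$, where
\[
\kappa_d(\nu):=\frac1k\iint\scalar{\omega,\omega'}^{d+1}d\nu(\omega)\,d\nu(\omega').
\]
In particular $\Xi^\nu_0=\Xi^\nu_1=0$. Put $y=Y^*\omega$ and $z=Z^*\omega$ in (\ref{eq:minorant}), and integrate against $\nu$. By isotropy, the result is the hypothesis of Corollary \ref{cor:volume} for the body $L_\nu/\sqrt k$, with $\Xi=a\Xi^\nu$ and $\E\Lambda=\frac{kab}2\En$. This proves the first claim.

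Isotropy gives $|\kappa_d(\nu)|\leq1$ for $d\geq1$, whence $A(\nu)\leq\frac k2\En$. For $\nu_0$ we have $\kappa_d=0$ when $d$ is even, and $\kappa_d\leq\kappa_3=\frac3{k+2}$ when $d\geq3$ is odd. By the choice of $a$ and $b$,
\[
a^2\norm{\Xi^{\nu_0}}_*^2\leq\frac{3ka^2}{2(k+2)}\En_{\rm odd}=kab\,\En_{\rm odd},
\]
which means that $A(\nu_0)\leq-k\Delta$. Finally, each $\kappa_d$ is weakly continuous and bounded by $1$, so $\sup_{d\geq2}|\kappa_d(\nu)-\kappa_d(\nu_0)|/(d-1)\to0$ as $\nu\to\nu_0$.
\end{proof}

Sections \ref{sec:far} and \ref{sec:near} show that $\phi_k^{-kn}$ obeys almost the same bound as the model:

\begin{thm}\label{thm:affine}
For $k\geq2$, every balanced body satisfies $n\log\phi_k(K)\geq\Delta-o(1)\En$.
\end{thm}

\subsection{Proofs of the theorems from the Introduction}

\begin{proof}[Proof of Theorem \ref{thm:reverse}]
Let $k=1$, so that $\alpha_k=\frac12$, and let $K=-K$ be balanced. Then $\Delta=0$ and $L_{\nu_0}=K^\circ$. Proposition \ref{prop:model} gives $|K^\circ|\leq|B_2^n|$, and (\ref{eq:sum}) gives $|\frac12(K+B_2^n)|\leq|B_2^n|$. Now shrink $K$ until $|K^\circ|=|B_2^n|$.
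\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:position}, given Theorem \ref{thm:affine}]
Ellipsoids give equality in (\ref{eq:conj}) by affine invariance. Let $K$ be any other convex body. By homogeneity, it suffices to find one affine image of $K$ with $\phi_k>w_m$ for all $m$ in the stated range.

If $k\geq2$, take a balanced image. It has $\En>0$, so Theorem \ref{thm:affine} and (\ref{eq:classical}) give the claim for $n\geq n_0(k,\eps)$.

If $k=1$, choose the image so that $\bar K=\frac12(K-K)$ is balanced. Then $\phi_1(K)=(|B_2^n|/|\bar K^\circ|)^{1/n}\geq1$. The Brunn--Minkowski inequality and (\ref{eq:classical}) give $w_m(K)\leq w_m(\bar K)<1$, unless $\bar K=B_2^n$. In that case $w_m(K)<w_1(K)=1$ by Theorem \ref{thm:AF}.
\end{proof}

\section{Bodies far from the ball}\label{sec:far}

Write $\mathcal Z(\mathcal B):=\int_{\mathcal B}v^{-n}d\sigma_{n,k}$ for Borel sets $\mathcal B\subset G_{n,k}$, so that $\mathcal Z(G_{n,k})=\phi_k^{-kn}$. Fix $\eta>0$. Theorem \ref{thm:affine} amounts to
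\begin{equation}\label{eq:goal}
\log\mathcal Z(G_{n,k})\leq-k\Delta+C\eta\En\qquad\text{for }n\geq n_0(k,\eta).
\end{equation}
In this section we prove (\ref{eq:goal}) when $\En\geq\log^2n$. An additive error $O(\log n)$, with a constant depending on $k$ and $\eta$, is then harmless.

\subsection{Step 1 - a covering lemma}

At a polynomial cost, we may fix finitely many support constraints of a projection. The next lemma holds for all values of $\En$.

\begin{lemma}\label{lem:cover}
Fix $N,\Gamma\geq1$. Let $\mathcal U$ be a family of tuples $(u_i,D_i)_{i\leq N}$. Assume that in each tuple the vectors $u_i\in\R^k$ satisfy $\Gamma^{-1}B_2^k\subset\operatorname{conv}\{\pm u_i\}\subset\Gamma B_2^k$, and that the $D_i$ are taken from a fixed list of at most three Borel subsets of $CnB_2^n$.

Suppose that every $F\in\mathcal B$ is the row space of a matrix $Y$ such that $|YK|\geq\lambda^k|B_2^k|$ and, for some tuple in $\mathcal U$, $Y^*u_i\in D_i$ for all $i$. Then for $n\geq n_0(k,N,\Gamma)$,
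\[
\mathcal Z(\mathcal B)\leq n^{C(k,N)}\lambda^{-kn}\sup_{\mathcal U}\frac{|\{Y\;;\;Y^*u_i\in D_i+n^{-3}B_2^n\ \forall i\}|}{|B_2^n|^k}.
\]
\end{lemma}
\begin{proof}
For each choice of the sets $D_i$, take an $n^{-5}$-net among the corresponding tuples of $\mathcal U$. This requires at most $n^{C(k,N)}$ tuples in all. Let $\Omega$ be the union, over these tuples, of the sets of matrices on the right-hand side.

Let $Y$ be the matrix associated with $F\in\mathcal B$. Then $\norm{Y}\leq C\Gamma n$, so $AY\in\Omega$ whenever $\norm{A-\Id}\leq n^{-5}$. For $g=1_\Omega$, the inner integral in (\ref{eq:BP}) is therefore at least
\[
n^{-C}(\det YY^*)^{n/2}\geq n^{-C}\lambda^{kn}v(F)^{-n}.
\]
Integrate over $\mathcal B$, and recall that $c_{n,k}\geq n^{-C}|B_2^n|^k$.
\end{proof}

In this section every $D_i$ is $K^\circ$. By (\ref{eq:round}),
\begin{equation}\label{eq:thick}
K^\circ+n^{-3}B_2^n\subset(1+Cn^{-2})K^\circ .
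\end{equation}
So if $|\{Y\;;\;Y^*u_i\in K^\circ\ \forall i\}|\leq e^A|\sqrt kB_2^{kn}|$ for all tuples in $\mathcal U$, then
\begin{equation}\label{eq:cover}
\log\mathcal Z(\mathcal B)\leq A-kn\log\lambda+O(\log n).
\end{equation}
Note that $Y^*u\in K^\circ$ if and only if $u\in(YK)^\circ$. If non-zero vectors $u_i$, not necessarily of unit length, satisfy (\ref{eq:John}), then $\nu=\sum_ic_i|u_i|^2\delta_{u_i/|u_i|}$ is isotropic and
\begin{equation}\label{eq:inclusion}
\{Y\;;\;Y^*u_i\in K^\circ\ \forall i\}\subset L_\nu .
\end{equation}

\subsection{Step 2 - moderate energy}

Let $\delta=\delta(k,\eta)>0$ be small, as specified below. Put $c_0=\log(1+\delta)$, and assume that $\log^2n\leq\En\leq c_0n$. For each $F$, choose $Y$ with row space $F$ so that $B_2^k$ is the largest origin-centered ellipsoid in $L=YK$. Let $\mathcal B$ be the set of those $F$ for which $|L|\geq(1+\delta)^k|B_2^k|$.

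On $\mathcal B$ we use John's contact points. By (\ref{eq:cover}), (\ref{eq:inclusion}) and Proposition \ref{prop:model},
\[
\log\mathcal Z(\mathcal B)\leq\tfrac k2\En-kc_0n+O(\log n)\leq-k\Delta+O(\log n).
\]

For $F\notin\mathcal B$ we need nearly uniformly distributed constraints, with no loss of volume. The ellipsoid of Lutwak, Yang and Zhang \cite{LYZ} provides them. Let $x$ be uniform in $L$, and let $u=\nabla\norm{x}_L\in L^\circ$. As $\delta\to0$, the body $L$ tends to $B_2^k$ and the law of $u$ tends weakly to $\nu_0/k$, uniformly over all such $L$. In particular $Q=k\,\E\,u\otimes u$ tends to $\Id$.

Replace $Y$ by $Q^{1/2}Y$, which replaces $u$ by $Q^{-1/2}u$. Now $k\,\E\,u\otimes u=\Id$, and the surface area of $L$ satisfies
\[
\frac{S(L)}{k|L|}=\E|u|\leq(\E|u|^2)^{1/2}=1 .
\]
Hence $|L|\geq|B_2^k|$ by the isoperimetric inequality.

Partition $2B_2^k$ into finitely many cells of diameter at most $\delta$. By Carath\'eodory's theorem, we may replace the law of $u$ in each cell by at most $k^2+1$ atoms lying in that cell and in $L^\circ$, preserving the mass and the integral of $u\otimes u$. This gives $N=N(k,\delta)$ points $u_i\in L^\circ$ satisfying (\ref{eq:John}). For small $\delta$, the associated measure $\nu$ lies in the neighborhood given by Proposition \ref{prop:model}. By (\ref{eq:cover}) with $\lambda=1$,
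\[
\log\mathcal Z(G_{n,k}\setminus\mathcal B)\leq-k\Delta+\eta\En+O(\log n).
\]
Adding the two contributions proves (\ref{eq:goal}).

\subsection{Step 3 - large energy}

Assume that $\En\geq c_0n$. We may now lose a small constant factor in the volume of each projection. We first claim that if $P\subset\R^k$ is a convex body and $|P|=|rB_2^k|$, then
\begin{equation}\label{eq:target}
|\{Y\;;\;YK\subset P\}|\leq|\{Y\;;\;YK\subset rB_2^k\}|\leq r^{kn}|L_{\nu_0}| .
\end{equation}
The second inequality is an inclusion. The first follows from the argument of Meyer and Pajor \cite{MeyerPajor}. Fix all rows of $Y$ except the first. The first rows for which $YK\subset P$ form a convex set $J$. If $P$ is replaced by its Steiner symmetral in the direction $e_1$, the corresponding set contains $\frac12(J-J)$, whose volume is at least $|J|$. So Steiner symmetrization of $P$, in any direction, does not decrease the left-hand side. It remains to take a sequence of symmetrals converging to $rB_2^k$.

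For each $F$, John's theorem gives a matrix $Y$ with row space $F$ such that $L=YK$ satisfies $|L|=|B_2^k|$ and $L\subset2kB_2^k$. Let $\{\omega_i\}$ be a $\delta'$-net of $\S^{k-1}$, and put $u_i=\omega_i/(h_L(\omega_i)+\delta')\in L^\circ$. The polytope $P=\{x\;;\;\scalar{x,u_i}\leq1\ \forall i\}$ is contained in $L+C\delta'B_2^k$. Thus $|P|\leq(1+\eta c_0)^k|B_2^k|$ if $\delta'=\delta'(k,\eta)$ is small.

For any matrix $Z$, the conditions $Z^*u_i\in K^\circ$ say precisely that $ZK\subset P$. By (\ref{eq:cover}), (\ref{eq:target}) and Proposition \ref{prop:model},
\[
\log\mathcal Z(G_{n,k})\leq-k\Delta+k\eta c_0n+O(\log n),
\]
and (\ref{eq:goal}) follows.

\section{Bodies close to the ball}\label{sec:near}

We now assume that $0<\En\leq\log^2n$, the case $\En=0$ being trivial. All errors must be proportional to $\En$. Set
\[
H(F):=n\log v(F),\qquad R:=\log^{12}n .
\]
Steps 1 and 2 show that the subspaces with $H\leq-R$ are negligible. In Steps 3 to 5 we treat the others by coupling them with a nearby uniformly distributed subspace.

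\subsection{Step 1 - the polar body outside the ball}

\begin{lemma}\label{lem:tail}
For $q\geq\frac12$, the set $T_q:=K^\circ\setminus(1+\frac qn)B_2^n$ satisfies
\[
|T_q|/|B_2^n|\leq Cn^3\,\En\exp(C\En-cq^{1/4}).
\]
\end{lemma}
\begin{proof}
Let $\Psi=\varphi-\frac12|\cdot|^2$. The set $T_q$ lies in the cone $\{|y|>(1+\frac qn)h_K(y)\}$. On this cone, $\Psi\leq-q/2$ whenever $h_K^2\geq n/2$. Under the probability measure proportional to $e^{-\varphi}$, the variable $h_K^2$ has law $\chi^2_n$ and is independent of the direction. Hence
\[
|T_q|/|B_2^n|\leq C\,\E\big[e^{-\Psi(G)}1_{\{\Psi(G)\leq-q/2\}}\big].
\]
By (\ref{eq:minorant}) and Corollary \ref{cor:volume}, $\E e^{-\Psi(G)}\leq e^\En$. By Lemma \ref{lem:crude}, the non-negative function $e^{-\Psi}-1+\Psi$ then has Gaussian mean at most $Cn^3\En e^\En$. It is at least $ce^{-\Psi}$ where $\Psi\leq-\frac14$, which proves the claim for bounded $q$.

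For large $q$, define $r$ by $4r^2/b=q/2$. Let $\mathcal T=\{\Psi\leq-q/2\}$ and $\tau=\sqrt r/4$. It suffices to prove that
\begin{equation}\label{eq:bonus}
\log\E\exp\big(-\Psi(G)+\tau1_{\mathcal T}(G)\big)\leq C\En .
\end{equation}
Indeed, subtracting $\E e^{-\Psi(G)}\geq1-Cn^3\En$ from this expectation then yields
\[
(e^\tau-1)\,\E\big[e^{-\Psi(G)}1_{\mathcal T}(G)\big]\leq Cn^3\En e^{C\En}.
\]

Let $(G,Y)$ be the F\"ollmer coupling of $\Psi-\tau1_{\mathcal T}$, and let $s=1/r\leq\frac12$. By (\ref{eq:Sigma}),
\begin{equation}\label{eq:early}
\E|Y-G-V_s|^2=\int_0^su^2\,dI(u)+\int_s^1(1-u)^2\,dI(u)\leq\Sigma/s .
\end{equation}
So a large displacement $Y-G$ is already visible at time $s$, and we will profit from it by moving $G$ in that direction. Put $M_s(x)=\E\,\xi(x+\sqrt{1-s}\,G')$, with $G'$ standard Gaussian. For $|p|\leq\sqrt s$, a shift of the Gaussian measure and the Cauchy--Schwarz inequality give $|M_s(x+p)|^2\leq e\,\E|M_{2s}(x+\sqrt s\,G')|^2$. Since $\xi_0=\xi_1=0$, the variable $\bar M:=\sup_{|p|\leq\sqrt s}|M_s(G_s+p)|$ satisfies
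\begin{equation}\label{eq:barM}
\E\bar M^2\leq e\sum_{d\geq2}(2s)^d\norm{\xi_d}_2^2\leq Cs^2\En .
\end{equation}
Let $\mathcal A=\{|V_s|\geq r,\ \bar M\leq\sqrt s/4\}$ and $\pi=\P(\mathcal A)$. Set $p=\sqrt s\,V_s/|V_s|$ on $\mathcal A$, and $p=0$ elsewhere.

Apply (\ref{eq:minorant}) with $y=Y$ and $z=G+p$. Its right-hand side exceeds the one for $z=G$ by at least
\[
\scalar{X(G+p)-X(G),Y-G}-C(1+|\xi(G)|)1_{\mathcal A}.
\]
The increment $X(G+p)-X(G)$ has norm at most $C\sqrt s\,1_{\mathcal A}$. Its conditional mean at time $s$ is $p+a(M_s(G_s+p)-M_s(G_s))$, whose scalar product with $V_s$ is at least $\frac12\sqrt r\,1_{\mathcal A}$. Using (\ref{eq:early}) and Lemma \ref{lem:coupling}, we obtain for large $r$:
\begin{align*}
\E\Psi(Y)+\tfrac12\E|Y-G|^2+\tfrac12\Sigma&\geq\tfrac12\Sigma-\sqrt{\En\Sigma}+\tfrac12\sqrt r\,\pi-C\big(\pi+\sqrt{\pi\En}+\sqrt{\pi\Sigma}\big)\\
&\geq\tfrac14\Sigma+\tau\pi-C\En .
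\end{align*}
On the other hand, completing the square in (\ref{eq:minorant}) gives $\Psi(Y)\geq f(G)-\frac1{2b}|Y-G|^2$. So if $Y\in\mathcal T$, then $f(G)\leq-2r^2/b$ or $|Y-G|\geq2r$. By (\ref{eq:moments}), (\ref{eq:early}), (\ref{eq:barM}) and Chebyshev's inequality,
\[
\P(Y\in\mathcal T)\leq\pi+\Sigma/r+C\En/r .
\]
Inserting the last two estimates into (\ref{eq:Gibbs}) proves (\ref{eq:bonus}).
\end{proof}

\subsection{Step 2 - discarding the small projections}

\begin{lemma}\label{lem:discard}
For large $n$, $\mathcal Z(\{H\leq-R\})\leq\En\exp(-c\log^3n)$.
\end{lemma}
\begin{proof}
Let $H(F)\leq-R$, and put $r_0=1+\frac1n$. Choose $Y$ with row space $F$ so that $B_2^k$ is the largest origin-centered ellipsoid in
\[
Y(P_FK\cap r_0^{-1}B_2^n)=YK\cap r_0^{-1}YB_2^n ,
\]
and let $u_i,c_i$ be as in (\ref{eq:John}). We have $|Y^*u|\geq r_0|u|$ for all $u\in\R^k$, with equality exactly on a subspace $E$, possibly $\{0\}$. If $u_i\in E$, then $Y^*u_i\in r_0B_2^n$. If $u_i\notin E$, then $u_i$ is not on the boundary of $r_0^{-1}YB_2^n$. It is therefore on the boundary of $YK$, and $Y^*u_i\in T_1$.

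Since $|YK|\geq|B_2^k|$, we have $\det YY^*\geq e^{2R/n}$. So $YY^*$ has a unit eigenvector $\omega$ with eigenvalue at least $1+\frac{2R}{kn}$, and $\omega\perp E$ for large $n$. From $\sum_ic_i\scalar{u_i,\omega}^2=1$ we draw two conclusions. First, the $u_i$ outside $E$ have total weight at least $1$. Second, those with $\scalar{u_i,\omega}^2\geq\frac1{2k}$ have total weight at least $\frac12$. The latter satisfy $|Y^*u_i|^2\geq1+\frac R{k^2n}$, and hence $Y^*u_i\in T_q$ with $q=R/(3k^2)$.

Apply Lemma \ref{lem:cover} to the tuples so obtained, with $\lambda=1$ and $D_i\in\{r_0B_2^n,T_1,T_q\}$. By (\ref{eq:thick}), $T_j+n^{-3}B_2^n\subset(1+Cn^{-2})T_{j/2}$ for $j\in\{1,q\}$. Note also that $\En\leq e^\En\min(\En,1)$. So (\ref{eq:BL}), Lemma \ref{lem:tail} and the two bounds on the weights give
\[
\mathcal Z(\{H\leq-R\})\leq n^C\min(\En,1)\exp(C\En-cR^{1/4}).\qedhere
\]
\end{proof}

\subsection{Step 3 - coupling with a bounded potential}

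\begin{lemma}\label{lem:bounded}
If $\Psi$ is even and $|\Psi|\leq R$, then its F\"ollmer coupling satisfies $|Y-G|\leq C\sqrt R$ almost surely, and $\E|Y-G|^2\leq CR\,\Sigma$.
\end{lemma}
\begin{proof}
For fixed $x$ and $s$, the probability measure $\rho(x+\sqrt{1-s}\,z)\,d\gamma(z)/\rho_s(x)$ has density at most $e^{2R}$ with respect to $\gamma$. By Jensen's inequality for $\exp(\scalar{z,\theta}^2/4)$, its second moment in every direction $\theta$ is at most $CR$. The gradient and Hessian of $\log\rho_s$ are expressed through its mean and covariance, and so
\[
|\nabla\log\rho_s|\leq C\sqrt{\frac R{1-s}},\qquad\nabla^2\log\rho_s\leq\frac{CR}{1-s}\,\Id .
\]
The first bound gives the first claim.

By the second bound, for $s\leq s_0:=c/R$ the law of $Y_s$ has a potential whose Hessian is at least $\frac1{2s}\Id$. It therefore satisfies the Poincar\'e inequality with constant $2s$ \cite{BrascampLieb}. Evenness gives $\E V_s=V_0=0$, and hence
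\[
I'(s)=\E|\nabla^2\log\rho_s(Y_s)|^2\geq I(s)/(2s).
\]
It follows that $I(s_0/4)\leq I(s_0)-I(s_0/4)\leq8\Sigma/s_0$. By (\ref{eq:Sigma}), $\E|Y-G|^2\leq I(s_0/4)+4\Sigma/s_0\leq CR\,\Sigma$.
\end{proof}

\subsection{Step 4 - projecting onto a nearby subspace}

Given $F_0\in G_{n,k}$, write $[\,\cdot\,]$ for the average over the sphere $S_0=F_0\cap\S^{n-1}$, and put $\zeta=|P_{F_0}\xi|$.

\begin{lemma}\label{lem:nearby}
Let $F\in G_{n,k}$ and $d=\norm{P_F-P_{F_0}}$. If $d\leq\delta\leq c$ and $|\xi|\leq\delta$ on $S_0$, then
\[
\tfrac1k\log v(F)\geq\Big[f+\tfrac a2|\xi|^2-\tfrac12|P_{F^\perp}X|^2\Big]-C\delta\big(d^2+[\,|\xi|^2]\big)-\frac C\delta[\zeta^2].
\]
\end{lemma}
\begin{proof}
Let $g$ be the function in the first bracket, and let $\mu=d+|\xi|$. On $S_0$ we have $|f|\leq\zeta/2$ and $|P_{F^\perp}X|\leq\mu$. Since $t^2=1+2(a-b)f-ab|\xi|^2$ there, it follows that $|g|+|t^2-1|\leq C(\zeta+\mu^2)$. By (\ref{eq:values}), $|P_FX|^2=t^2+2g$, and thus
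\begin{equation}\label{eq:radial}
\log\frac{|P_FX|}t\geq g-C(\zeta^2+\delta^2\mu^2)\qquad\text{on }S_0 .
\end{equation}
The polar decomposition of $P_F|_{F_0}$ gives an isometry $J:F\to F_0$ with $|JP_F\theta-\theta|\leq d^2$ on $S_0$. Hence
\[
|JP_FX(\theta)-\theta|\leq\beta(\theta):=\zeta(\theta)+d\,\mu(\theta)\leq C\delta .
\]
The map $\theta\mapsto JP_FX(\theta)/|P_FX(\theta)|$ is therefore homotopic to the identity of $S_0$, and so it is onto.

Fix $u\in S_0$, let $\theta$ be a preimage of $u$, and put $\ell=|\theta-u|\leq2\beta(\theta)$. As $X\in tK$, the radial function $\varrho$ of $JP_FK$ satisfies $\varrho(u)\geq|P_FX(\theta)|/t(\theta)$. Since $\nabla f=\xi$ and $X$ are $C$-Lipschitz, $|g(\theta)-g(u)|\leq C\ell(\mu(u)+\ell)$. The functions $\zeta$ and $\mu$ are $C$-Lipschitz as well, so (\ref{eq:radial}) gives
\[
\log\varrho(u)\geq g(u)-C\zeta(u)^2-C\delta\mu(u)^2-C\ell^2/\delta .
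\]
It remains to bound $\ell$. We have $\beta\geq\beta(\theta)/2$ on a cap of radius $c\beta(\theta)$ about $\theta$, and this cap lies within distance $C\beta(\theta)$ of $u$. So $\ell\leq C\mathcal M\beta(u)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator on $S_0$. By the maximal theorem,
\[
[(\mathcal M\beta)^2]\leq C[\beta^2]\leq C[\zeta^2+\delta^2\mu^2].
\]
Average over $u$, and use $\frac1k\log v(F)=\frac1k\log[\varrho^k]\geq[\log\varrho]$.
\end{proof}

\subsection{Step 5 - concluding the proof}

Let $\tilde H$ be the truncation of $H$ to $[-R,R]$. We view it as an even function on $\R^{k\times n}$, depending only on the row space. Let $(G,Y)$ be its F\"ollmer coupling, and let $F_0$ and $F$ be the row spaces of $G$ and $Y$. Thus $F_0$ is uniformly distributed. Put $\delta=n^{-1/(2k+2)}\geq n^{-1/4}$ and
\[
\Lambda:=kn\Big[f+\tfrac a2|\xi|^2\Big],\qquad Q:=\int|X(G^*\omega)-Y^*\omega|^2\,d\nu_0(\omega).
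\]

We start with the quantities which depend only on $F_0$. Given $\theta\in S_0$, the subspace $F_0\cap\theta^\perp$ is uniform in $\theta^\perp$. So the conditional mean of $\zeta(\theta)^2$ is at most $4f(\theta)^2+\frac{k-1}{n-1}|\xi(\theta)|^2$. By homogeneity and (\ref{eq:moments}),
\begin{equation}\label{eq:averages}
\E\Lambda=\tfrac{ka}2\En,\qquad\E\Lambda^2\leq C\En\log^2n,\qquad n\,\E[\,|\xi|^2]=\En,\qquad n\,\E[\zeta^2]\leq C\En/n .
\end{equation}
Let $\mathcal O$ be the event that $\Lambda>R$ or $\max_{S_0}|\xi|>\delta$. In the second case $[\,|\xi|^2]\geq c\delta^{k+1}=c/\sqrt n$, because $\xi$ is Lipschitz. By (\ref{eq:averages}), $\P(\mathcal O)\leq C\En\log^2n/R^2$ for large $n$, and so
\begin{equation}\label{eq:O}
\E\big((R+|\Lambda|)1_{\mathcal O}\big)\leq2R\,\P(\mathcal O)+\E\Lambda^2/R=o(1)\En .
\end{equation}

Next we localize the singular values. Let $\chi:\R^{k\times n}\to[0,1]$ be an $n^{-1/4}$-Lipschitz function of the singular values. We require that it equal $1$ if all of them are within $n^{1/4}$ of $\sqrt n$, and vanish unless all of them are within $2n^{1/4}$ of $\sqrt n$. The singular values of $G$ are independent of $F_0$. Since $\tilde H$ depends only on the row space, those of $Y$ have the same law and are independent of $F$. By Chebyshev's inequality, $\bar\chi:=\E\chi(Y)=\E\chi(G)\geq1-C/\sqrt n$.

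Suppose that $\chi(Y)>0$. By Lemma \ref{lem:bounded}, the singular values of $G$ are $\sqrt n(1+O(\delta))$, and
\[
d=\norm{P_F-P_{F_0}}\leq C|Y-G|/\sqrt n\leq\delta .
\]
The map $\omega\mapsto G^*\omega/|G^*\omega|$ from $\S^{k-1}$ to $S_0$ has Jacobian $1+O(\delta)$. As $X$ is homogeneous and $Y^*\omega\in F$, it follows that $kn[\,|P_{F^\perp}X|^2]\leq(1+C\delta)Q$. We apply Lemma \ref{lem:nearby} outside $\mathcal O$, where $\Lambda\leq R$, and use $\tilde H\geq-R$ on $\mathcal O$. This gives
\[
\tilde H(Y)\geq\Lambda-\frac{1+C\delta}2Q-C\delta\big(|Y-G|^2+n[\,|\xi|^2]\big)-\frac{Cn}\delta[\zeta^2]-(R+|\Lambda|)1_{\mathcal O}.
\]

Multiply by $\chi(Y)$ and take expectations. By independence, the left-hand side becomes $\bar\chi\,\E\tilde H(Y)$, and
\[
\E\big(\chi(Y)\Lambda\big)\geq\E\big(\chi(G)\Lambda\big)-\delta\,\E\big(|\Lambda||Y-G|\big)\geq\bar\chi\,\E\Lambda-\delta\big(\E\Lambda^2+\E|Y-G|^2\big).
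\]
In the other terms we use $\chi\leq1$. Since $\E Q\leq2k\En+2\E|Y-G|^2$, (\ref{eq:averages}) and (\ref{eq:O}) yield
\[
\E\tilde H(Y)\geq\tfrac{ka}2\En-\tfrac12\E Q-C\delta\,\E|Y-G|^2-o(1)\En .
\]
Expanding the square in $Q$,
\[
\E Q=ka^2\En-2a\,\E\scalar{\Xi^{\nu_0}(G),Y-G}+\E|Y-G|^2 .
\]
Now (\ref{eq:Gibbs}) and Lemmas \ref{lem:coupling} and \ref{lem:bounded} give
\[
-\log\int e^{-\tilde H}d\sigma_{n,k}\geq\tfrac{kab}2\En-a\norm{\Xi^{\nu_0}}_*\sqrt\Sigma+\big(\tfrac12-C\delta R\big)\Sigma-o(1)\En .
\]
We have $\delta R\to0$ and $\norm{\Xi^{\nu_0}}_*^2\leq k\En$. Minimizing over $\Sigma$, the right-hand side is at least $-A(\nu_0)-o(1)\En\geq k\Delta-o(1)\En$. By Lemma \ref{lem:discard}, and since $\Delta\leq\En\leq\log^2n$,
\[
\mathcal Z(G_{n,k})\leq\int e^{-\tilde H}d\sigma_{n,k}+\En\,e^{-c\log^3n}\leq\exp\big(-k\Delta+o(1)\En\big).
\]
This proves (\ref{eq:goal}) in the remaining case, and with it Theorem \ref{thm:affine}. \qed

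\section{Concluding remarks}\label{sec:conclude}

\subsection{Proof of Proposition \ref{prop:false}}\label{subsec:false}

Let $g$ be a spherical harmonic of degree $4$ with mean square $1$. For small $s$, the function $1+sg$ is the support function of a convex body $K$. Denote by $\bar g(F)$ the average of $g$ over $F\cap\S^{n-1}$. Then $v(F)=1+ks\bar g(F)+O(s^2)$. Expanding in mixed volumes, and recalling that $|\nabla g|^2$ has mean $4(n+2)$, we get
\[
\int v\,d\sigma_{n,k}=1+\binom k2\Big(1-\frac{4(n+2)}{n-1}\Big)s^2+O(s^3).
\]
Let $x$ be the scalar product of two independent uniform points of $\S^{k-1}$, so that $\E x^2=\frac1k$ and $\E x^4=\frac3{k(k+2)}$. By the Funk--Hecke formula,
\[
\int\bar g^2\,d\sigma_{n,k}=\E\,\frac{(n+2)(n+4)x^4-6(n+2)x^2+3}{n^2-1}.
\]
Since $\log\phi_k=\log w_k-\frac{(n+1)k}2s^2\int\bar g^2\,d\sigma_{n,k}+O(s^3)$, and likewise for $m$, we find
\[
\log\frac{\phi_k(K)}{\phi_m(K)}=\frac{3(n+4)(m-k)}{2(n-1)}\Big(1-\frac{n+2}{(k+2)(m+2)}\Big)s^2+O(s^3).
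\]
This is negative for small $s\neq0$ when $(k+2)(m+2)<n+2$. \qed

\subsection{The remaining range}

We do not know whether $m_k(n)/n$ converges, even for $k=1$, where its limit points lie in $[\frac13,\frac12]$.

It is natural to expect that (\ref{eq:conj}) holds whenever $km\geq C_0n$, for a universal constant $C_0$. This would give the whole chain $\phi_k\geq\phi_{k+1}\geq\ldots\geq\phi_n$ for $k\geq\sqrt{C_0n}$. The bound (\ref{eq:sum}) and Proposition \ref{prop:model} hold for all $k$ and $n$. However, our proof of Theorem \ref{thm:affine} uses nets and a maximal function argument whose constants grow at least exponentially in $k$, and it does not reach that range.

\end{document}
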